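# Generic uniqueness and stability of NLS ground states on metric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the focusing subcritical NLS equation on a finite metric graph, compact or not. Apart from two explicit kinds of graph, we prove the following for almost every choice of edge lengths. Outside a discrete set of masses there is at most one ground state, and it is nondegenerate. At every mass there are finitely many ground states, and each is orbitally stable. For rational powers, including the cubic one, the exceptional masses are finite in number. Genericity is necessary: some graphs have a finite isometry group and an orbitally unstable ground state. We also prove that ground states decrease along every half-line, which answers a question of Adami, Serra and Tilli.

## 1. Introduction

Let $G$ be a connected graph with $n\ge1$ bounded edges and finitely many (possibly no) half-lines. Loops and multiple edges are allowed. We assume that no vertex has degree two, which excludes the circle. Edge lengths $\ell\in(0,\infty)^n$ make $G$ a metric graph. Fix $2<p<6$ and set
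$$E(u)=\frac12\int_G|u'|^2-\frac1p\int_G|u|^p,\qquad M(u)=\int_G|u|^2,$$
$$\mathcal E(\ell,\mu)=\inf\{E(u):u\in H^1(G),\ M(u)=\mu\}.$$
Every minimizer is a constant phase times a positive function, and *ground state* will mean positive minimizer. A ground state solves
$$-u''+\lambda u=u^{p-1}\tag{1}$$
with Kirchhoff vertex conditions, for some frequency $\lambda>0$.

A ground state $u$ is *nondegenerate* if $L=-\partial_x^2+\lambda-(p-1)u^{p-2}$ has trivial kernel. It is *orbitally stable* if solutions of $i\Psi_t=-\Psi''-|\Psi|^{p-2}\Psi$ that start $H^1$-close to $u$ stay close to $\{e^{i\theta}u\}$ for all time.

### Previous results

Marzuola and Pelinovsky [MP] asked how the ground state depends on the mass. For $p=4$ on the dumbbell they analyzed small masses, the first bifurcations and large masses. For general graphs, small masses are treated in [CDS] (compact case) and large masses in [BMP]. Existence is automatic on compact graphs and is studied in [AST1, AST2] on noncompact ones.

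The best general result towards uniqueness is due to Dovetta, Serra and Tilli [DST]. Outside a countable set of masses, all ground states of a given mass have the same *frequency*. They deduce uniqueness, outside that set, for the tadpole and for half-lines joined to one terminal edge. They ask whether uniqueness holds in general outside that set and, lacking a general technique, propose a case-by-case study.

Further special graphs are treated in [ACT], and the interval with $p$ near $2$ in [DG]. In the other direction, Dovetta [D] proved that on every compact graph, and on many noncompact ones, uniqueness fails at some mass when $p$ is near $6$.

As for stability, the Cazenave–Lions argument [CL] concerns the *set* of ground states. To treat a single one, it must be known to be isolated. See [CN] for a recent discussion of the role of finiteness.

### New results

Call $G$ *exceptional* if it is the figure-eight (two loops at one vertex) or a pumpkin (two vertices joined by $n$ edges and nothing else, including the interval).

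**Theorem A.** *Let $G$ be non-exceptional. There is a set $\mathcal N\subset(0,\infty)^n$, a countable union of analytic submanifolds of positive codimension, such that the following holds for every $\ell\notin\mathcal N$.*

*(a) There is a locally finite set $F_\ell\subset(0,\infty)$ such that, on each component of $(0,\infty)\setminus F_\ell$, either there is no ground state or there is exactly one for each mass. In the latter case it is nondegenerate, depends analytically on $\mu$, and satisfies $d\lambda/d\mu>0$.*

*(b) For every $\mu>0$ there are finitely many ground states, and each is orbitally stable.*

*If $p$ is rational, $\mathcal N$ can be taken to be closed and a finite union. In that case $\#F_\ell$ and the number of ground states of a given mass are bounded by a constant depending only on $G$ and $p$.*

*For exceptional graphs, (a) holds with "one or two" in place of "exactly one".*

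The next two results hold for all $G$ and all lengths.

**Theorem B.** *There is a locally finite set of masses such that, on each complementary interval, either no ground state exists, or $\mathcal E$ is attained and analytic in $\mu$ and every ground state has frequency $-2\partial_\mu\mathcal E$. For rational $p$ this set is finite, with cardinality bounded independently of $\ell$.*

**Theorem C.** *Every ground state decreases along every half-line.*

Theorem C was proved in [AST2, Theorem 2.9] for half-lines that share their vertex with another half-line. The remaining case was posed there as an open problem.

For the cubic equation on the dumbbell of [MP], Theorem B bounds the number of transitions uniformly in the lengths. Theorem A applies when the bridge and the two rings have generic lengths.

Section 8 shows that genericity, the exceptional masses, and the exclusion of the interval and the figure-eight from (a) are all necessary. We do not prove (b) for exceptional graphs.

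### Method

As in the linear theory [F], the derivatives of the energy with respect to the lengths are given by the first integrals $H_e$ of the equation on the edges. So two families of ground states over an open set of parameters have the same $H_e$.

The main work is a rigidity theorem. The Morse index forces the $H_e$ to be independent coordinates, except in a few explicit cases, and the solution can then be read off from the off-diagonal entries of $\partial\ell/\partial H$. A parity argument for real analytic curves turns this into finiteness at every mass.

## 2. Preliminaries

On the line the ground state energy is $\mathcal E_{\mathbb R}(\mu)=-c_p\mu^{(p+2)/(6-p)}$, attained by solitons. We use two known facts about noncompact graphs.

- **(K1)** $\mathcal E\le\mathcal E_{\mathbb R}$, and a ground state exists if the inequality is strict [AST1, Theorem 2.2], [AST2, Theorem 3.3].
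- **(K2)** If $G$ has two vertices, no loops, and half-lines at both vertices, there is no ground state. This is a special case of [AST1, Theorem 2.5]. We disregard these graphs from now on.

The rescaling $u\mapsto\lambda^{-1/(p-2)}u(\cdot/\sqrt\lambda)$, $\ell\mapsto\sqrt\lambda\,\ell$ maps ground states to ground states and normalizes the frequency to $1$.

### Data

Put $g_\lambda(t)=\lambda t^2-\frac2pt^p$ and $g=g_1$. Equation (1) reads $u''=\frac12g_\lambda'(u)$, so
$$H_e=(u')^2-g_\lambda(u)$$
is constant on each edge $e$. It vanishes on half-lines. We write $H\in\mathbb R^n$ for its values on the bounded edges. An edge is *flat* if $u\equiv\lambda^{1/(p-2)}$ on it.

A bounded edge has two *ends* and a half-line has one. Let $a_v=u(v)$, and let $q_h$ be the outgoing slope of $u$ at the end $h$. With $X_v=g_\lambda(a_v)$, the ends at a vertex $v$ satisfy
$$q_h^2=H_h+X_v,\qquad \sum_{h\text{ at }v}q_h=0.\tag{2}$$

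We identify a positive solution with its *data* $z=(\ell,\lambda,(a_v),(q_h))$. Let $\mathcal O$ be the open set of $z$ such that:

- $\ell_e,\lambda,a_v>0$;
- the solution started from a chosen end of each bounded edge stays positive on that edge;
- $|q_h|<\sqrt\lambda\,a_v$ at the end of each half-line.

The positive solutions are cut out of $\mathcal O$ by finitely many analytic equations. These are the matching conditions at the other end of each bounded edge, the Kirchhoff conditions, and $q_h^2=X_v$ on half-lines.

On a half-line, $u$ is a soliton shifted by $y$, where $q_h/a_v=-\sqrt\lambda\tanh\big(\frac{p-2}2\sqrt\lambda\,y\big)$. Hence $M$ and $E$ extend to analytic functions on $\mathcal O$. A family of solutions is called analytic if its data are.

Along any such family,
$$dE=-\tfrac12\lambda\,dM-\tfrac12\sum_eH_e\,d\ell_e.\tag{3}$$
To see this, differentiate $E+\frac\lambda2M=\frac12\int\big((u')^2+g_\lambda(u)\big)$ with the coefficient $\lambda$ frozen, and integrate by parts. At a moving endpoint the variation of $u$ is $da_v-u'\,d\ell_e$. The terms in $da_v$ cancel by (2), and the coefficient of $d\ell_e$ is $\frac12((u')^2+g_\lambda(u))-(u')^2=-\frac12H_e$.

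### The Morse index

Let $Q$ be the quadratic form of $L$ on real $H^1(G)$. If $u$ is a ground state, then $Q\ge0$ on $u^\perp$. So $Q$ is not negative definite on any two-dimensional space.

The next lemma is an infinitesimal version of the sliding argument in [AST2, Theorem 2.9].

**Lemma 2.1.** *Let $u$ be a ground state. Let $\hat G$ be obtained by splitting some vertices of $G$ in such a way that $u$ still satisfies the Kirchhoff conditions. Suppose that, for each component $C$ of $\hat G$, the function $u1_C$ can be made continuous on $G$ by adding a linear combination of functions $u'1_\Gamma$, where the $\Gamma$ are components of $\hat G$ that are circles or lines. Then $\hat G$ is connected.*

*Proof.* On $\hat G$ the functions $u1_C$ are $Q$-orthogonal, and $Q(u1_C)=-(p-2)\int_Cu^p<0$. The functions $u'1_\Gamma$ lie in the kernel of $L$ on $\hat G$, so adding them does not change $Q$. Thus $H^1(G)$ contains a negative subspace whose dimension is the number of components. ∎

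**Lemma 2.2.** *Let $u$ be a ground state.*

*(a) The two ends of a loop have equal slopes. Hence $u$ is symmetric about the midpoint of the loop.*

*(b) In the interior of a non-flat edge, $u'$ has at most two zeros. It has two on at most one such edge.*

*Proof.* (a) The two slopes have equal squares. If they were opposite and nonzero, we could split the loop off as a circle $\Gamma$ with $u'\ne0$ at the cut point. This contradicts Lemma 2.1.

(b) Suppose $u'$ has $j$ interior zeros on an edge. Since $Lu'=0$ there, Sturm's theorem gives at least $j-1$ negative Dirichlet eigenvalues on that edge. ∎

## 3. Proof of Theorem C

Normalize $\lambda=1$. Let $\varphi$ be the even soliton, so that $(\varphi')^2=g(\varphi)$. Put
$$\pi_0=\int_0^\infty\varphi^p,\qquad N(w)=\int\big((w')^2+w^2-|w|^p\big).$$
The half-soliton is, up to a factor, the only minimizer of $\|w\|_{H^1}/\|w\|_{L^p}$ on $\mathbb R_+$. Therefore
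$$w\in H^1(\mathbb R_+)\setminus\{0\},\quad N(w)\le0\quad\Longrightarrow\quad\int|w|^p\ge\pi_0,\tag{4}$$
with equality only for $w=\pm\varphi$.

Suppose that a ground state $u$ has a maximum at an interior point of a half-line. Remove the part beyond this point, which carries exactly a half-soliton. On the remaining graph $G'$, the function $u$ still solves (1) with Kirchhoff conditions. So $N(u|_{G'})=0$, and also $\max_{G'}u\ge\varphi(0)$. We claim that
$$\int_{G'}u^p>\pi_0.\tag{5}$$

Granting this, we have on $G$
$$E(u)+\tfrac\mu2=\big(\tfrac12-\tfrac1p\big)\int_Gu^p>E(\varphi)+\tfrac12M(\varphi)=\max_{\nu>0}\big(\mathcal E_{\mathbb R}(\nu)+\tfrac\nu2\big).$$
The last equality holds because $\mathcal E_{\mathbb R}$ is concave, with derivative $-\frac12$ at $M(\varphi)$. Hence $E(u)>\mathcal E_{\mathbb R}(\mu)$, contradicting (K1).

It remains to prove (5). We work on $G'$ and write $u^*$ for the decreasing rearrangement of $u$.

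**$G'$ noncompact.** The Pólya–Szegő inequality on graphs [AST1, §3] gives $N(u^*)\le0$, so (4) applies to $u^*$. Equality would force $u^*=\varphi$, with almost every level attained exactly once by $u$. This is impossible because $G'$ has a vertex of degree at least three.

**$G'$ compact.** Let $f(t)=\frac12g'(t)=t-t^{p-1}$ and
$$\Phi(t)=\int_{\{u<t\}}f(u).$$
Since $\int_{G'}f(u)=0$, we have $\min u<1$. The function $\Phi$ is continuous, and it vanishes on $[0,\min u]$ and at $\max u$. For all but finitely many $t$ in between,
$$\Phi(t)=\sum_{u=t}|u'|,\qquad\Phi'(t)=f(t)\rho(t),\qquad\rho(t):=\sum_{u=t}\frac1{|u'|}.$$
Since $\Phi\rho\ge1$, we get $(\Phi^2-g)'=2f\cdot(\Phi\rho-1)\le0$ on $(1,\max u)$. As $g(\max u)\le0$, it follows that $\Phi(1)^2\ge g(1)$. So there is $t_1\in(\min u,1]$ with
$$\Phi(t_1)=\sqrt{g(t_1)},\qquad\Phi<\sqrt g\ \text{ on }(0,t_1).$$

Let $T=\{x>0:\varphi(x)<t_1\}$. The analogue of $\Phi$ for the tail $\varphi|_T$ is $\sqrt g$. The function $\chi(t)=t^p/f(t)$ increases from $0$ on $(0,1)$. By Tonelli's theorem,
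$$\int_{\{u<t_1\}}u^p=\int_0^{t_1}\chi'\cdot\big(\Phi(t_1)-\Phi\big)>\int_0^{t_1}\chi'\cdot\big(\sqrt{g(t_1)}-\sqrt g\big)=\int_T\varphi^p.\tag{6}$$

Testing (1) with $\min(u-t_1,0)$ shows that the set $\{u<t_1\}$ contributes $t_1\Phi(t_1)$ to $N(u)$. Likewise $T$ contributes $t_1\sqrt{g(t_1)}$ to $N(\varphi)$. These two numbers are equal.

Let $w$ be $u^*$ on $\{u^*\ge t_1\}$, continued by the tail $\varphi|_T$. Then $N(w)\le N(u)=0$ by Pólya–Szegő. So (4) and (6) give $\pi_0\le\int w^p<\int_{G'}u^p$. ∎

In particular, all half-lines at a vertex $v$ have the same slope $-\sqrt{X_v}$.

## 4. The set of ground states is tame

Let $\Theta$ be a compact box of parameters $(\ell,\mu)$ in $(0,\infty)^{n+1}$. "Definable" will mean definable in the o-minimal structure $\mathbb R_{\rm an}$, that is, globally subanalytic. If $p$ is rational, we instead take $\Theta=(0,\infty)^{n+1}$ and use $\mathbb R_{\rm an,exp}$.

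Both structures have analytic cell decomposition and definable choice [vdDM]. We use these standard consequences:

- A definable set that projects onto a set with interior has an analytic section over some open set.
- The dimension formula for fibres holds.
- The finite fibres of a definable family have bounded cardinality.

Let $Z(\ell,\mu)$ be the set of data of ground states.

**Lemma 4.1.** *Each $Z(\ell,\mu)$ is a compact real analytic subset of $\mathcal O$. The set of ground states with parameters in $\Theta$ is definable, as are its subset of degenerate ground states and the functions $M$ and $E$ on it.*

*Proof.* **Compactness.** Over a compact box, $\mathcal E\le-c<0$, by (K1) or by testing with constants. By the Gagliardo–Nirenberg inequality, ground states are bounded in $H^1$. The identity $\lambda\mu=\int u^p-\int(u')^2$ gives
$$-2\mathcal E/\mu\le\lambda\le\|u\|_\infty^{p-2}.$$
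So the data are bounded and $\lambda$ is bounded away from $0$.

A limit of such data defines a nonnegative solution on the bounded edges. It is not identically zero there, by Theorem C and the last inequality.

Suppose it vanishes somewhere. By ODE uniqueness it then vanishes at a vertex. At that vertex the half-line slopes are zero and the other slopes are nonnegative, so all are zero by (2). The solution therefore vanishes on the adjacent edges, and by connectedness everywhere. This is a contradiction.

Hence the ground states over the box lie in a compact semialgebraic set $\mathcal K\subset\mathcal O$. The set $Z(\ell,\mu)$ is cut out by the equations for solutions with lengths $\ell$, together with $M=\mu$ and $E=\mathcal E(\ell,\mu)$. So it is compact and analytic.

**Definability over a box.** By (K1), a solution in $\mathcal K$ with $(\ell,M)\in\Theta$ is a ground state if and only if:

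- it has least energy among the solutions in $\mathcal K$ with the same $(\ell,M)$; and
- when $G$ is noncompact, $E\le\mathcal E_{\mathbb R}(M)$.

Degeneracy means that the linearization in $(a,q)$ of the equations for solutions has a kernel. All these conditions are definable.

**Rational $p$.** Let $\mathcal A$ be the set of $(\lambda,a,q,x)$ for which the solution with initial data $(a,q)$ is positive on $[0,x]$ and is either constant or has at most four critical points there.

The length, mass and energy of a monotone piece of a solution, including a soliton tail, are integrals
$$\int_b^c\frac{R(t)\,dt}{\sqrt{H+g_\lambda(t)}}$$
whose integrands are semialgebraic in all variables. Parameter integrals of semialgebraic functions are definable in $\mathbb R_{\rm an,exp}$ [CLR, CM]. So $\mathcal A$ is definable, as are the final data, mass and energy on it.

Every bounded edge of a ground state lies in the interior of $\mathcal A$. For non-flat edges this follows from Lemma 2.2(b), since the zeros of $u'$ are simple. A flat edge has length at most $2\pi/\sqrt{(p-2)\lambda}$ by the index bound, so nearby nonconstant solutions have at most three critical points.

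Now repeat the argument for a box, with $\mathcal K$ replaced by the set of solutions whose bounded edges all lie in $\mathcal A$. ∎

**Proof of Theorem B.** The set of parameters in $\Theta$ that admit a ground state is definable, and so is $\mathcal E$ on this set. Cell decomposition gives the intervals, the analyticity and the uniform bound. If $u$ is a ground state of mass $\mu$, the function $\nu\mapsto E(\sqrt{\nu/\mu}\,u)-\mathcal E(\ell,\nu)$ is minimal at $\nu=\mu$. Differentiating gives $\lambda=-2\partial_\mu\mathcal E$. ∎

## 5. Families of ground states

To *shrink* an analytic family means to restrict it to a nonempty connected open subset of its parameters. After shrinking, each of the functions $q_h$, $q_h+q_{h'}$ and $a_v-\lambda^{1/(p-2)}$ vanishes identically or nowhere. We always assume this.

### Crossings and chains

A vertex is a *crossing* if its slopes are nonzero and can be grouped into pairs of opposite slopes. Fix such a pairing at each crossing, and let $P$ be the set of all pairs. Each crossing carries at least two pairs.

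Split each crossing into its pairs to get a graph $\hat G$. The function $u$ is smooth across each pair. Joining edges across pairs produces *chains*, which we orient. Then the derivative $u'(s)\ne0$ is defined for each $s\in P$.

A chain is *closed* if it has no end at a non-crossing vertex. It is then a component of $\hat G$, and is a circle or a line.

For $\sigma\in\mathbb R^P$, define $\partial\sigma\in\mathbb R^n$ by
$$(\partial\sigma)_e=\sigma(\text{head of }e)-\sigma(\text{tail of }e),$$
where $\sigma$ is taken to be $0$ at non-crossing vertices. Thus $\partial\sigma=0$ exactly when $\sigma$ is constant along each chain and zero on the chains that are not closed.

The first integral is constant along each chain, and it is zero on chains containing a half-line. Telescoping gives
$$\partial\sigma\cdot H=0\qquad\text{for all }\sigma\in\mathbb R^P.\tag{7}$$

**Lemma 5.1.** *Along a curve in the family on which $\lambda$ and $H$ are constant, the data at non-crossing vertices are constant. Moreover, $\dot\ell_e=(\partial\tau)_e$ for every non-flat bounded edge $e$, where $\tau_s=\dot a_v/u'(s)$ for a pair $s$ at $v$.*

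*Proof.* Let $v$ be a non-crossing vertex. If a slope $q_h$ at $v$ vanishes, then $X_v=-H_h$ is constant.

Otherwise $X_v$ is a zero of the function $X\mapsto\sum_h\operatorname{sgn}(q_h)\sqrt{H_h+X}$. The functions $\sqrt{c+X}$ with distinct $c$ are linearly independent, so this sum could vanish identically only at a crossing. Its zeros are therefore isolated, and again $X_v$ is constant. Hence $a_v$ and the slopes at $v$ are constant.

On a non-flat edge, $(u,u')$ traces an arc of a fixed nonstationary orbit. An end at a non-crossing vertex stays fixed. An end at a pair $s$ advances along the orbit at rate $\tau_s$. This gives the formula for $\dot\ell_e$. ∎

### Full families

A *full family* is an analytic family of ground states with $\lambda=1$, parametrized by $\ell$ in an open subset of $(0,\infty)^n$.

At a vertex with nonzero slopes, put
$$D_v=\sum_{h\text{ at }v}\frac1{q_h},\qquad r_{ve}=\sum_{h\text{ end of }e\text{ at }v}\frac1{q_h}.$$
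By Lemma 2.2(a), $r_{ve}\ne0$ whenever $e$ meets $v$.

**Proposition 5.2.** *After shrinking, a full family is of one of three types.*

- **(C)** $u\equiv1$.
- **(X)** *$G$ is the figure-eight or a loop with two half-lines, and its vertex is a crossing.*
- **(R)** *The map $\ell\mapsto H$ is a diffeomorphism onto an open set, and all $a_v\ne1$. At each vertex of degree at least three, the slopes and $D_v$ are nonzero, and*
$$D_v\,dX_v=-\sum_er_{ve}\,dH_e.\tag{8}$$

*Proof.* By (3), $H=-2\nabla_\ell(E+\frac12M)$. So the Jacobian $J=\partial H/\partial\ell$ is symmetric. Shrink so that $J$ has constant rank. Then every vector in $\ker J$ is tangent to a curve as in Lemma 5.1.

**Suppose there are $k\ge1$ crossings.** Let $m$ be the number of closed chains, and let $\sigma\in\mathbb R^P$. Differentiating (7) and using symmetry gives $\partial\sigma\in\ker J$. Lemma 5.1 then gives $\partial\sigma=\partial\tau$. (Both sides vanish on flat edges, since these do not meet crossings.) Therefore every $\sigma\in\mathbb R^P$ has the form
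$$\sigma_s=\frac{b_v}{u'(s)}-c_\Gamma\qquad(s\text{ a pair at }v\text{ on the chain }\Gamma),\tag{9}$$
with $c_\Gamma=0$ unless $\Gamma$ is closed. Counting dimensions gives $2k\le|P|\le k+m$.

Now apply (9) to $\sigma_s=\psi(s)/u'(s)$, where $\psi=u1_C$ and $C$ is a component of $\hat G$. The function $\psi+\sum c_\Gamma u'1_\Gamma$ takes the value $b_v$ at every pair over $v$, so it is continuous on $G$. By Lemma 2.1, $\hat G$ is connected.

Since $m\ge k\ge1$, the graph $\hat G$ is a single closed chain. Hence $m=k=1$ and $|P|=2$. This is type (X).

**Suppose there are no crossings.** By Lemma 5.1, vectors in $\ker J$ are supported on flat edges. On those edges $H_e=-g(1)$ is constant. So the differentials $dH_e$ of the non-flat bounded edges are linearly independent.

Group the ends at a vertex $v$ into classes: one for each bounded edge, and one for all the half-lines. Slopes agree within a class. With multiplicities $m_j\ge1$, equation (2) becomes
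$$q_j^2=H_j+X_v,\qquad\sum_jm_jq_j=0.$$

Suppose $a_v\equiv1$ for some $v$. Flat classes have $q_j=0$, and the others have $q_j\ne0$. Differentiating gives $\sum m_j\,dH_j/q_j=0$, summed over the non-flat bounded edges at $v$. So there are no such edges. There is no half-line at $v$ either, since its slope would be nonzero. Thus all edges at $v$ are flat, and by connectedness we have type (C).

Otherwise all $a_v\ne1$. Then no edge is flat, and $J$ is invertible.

A vertex of degree at least three has at least two classes. Suppose $q_i\equiv0$ for one of them. The functions $q_j^2=H_j-H_i$, $j\ne i$, have independent differentials, which contradicts $\sum_{j\ne i}m_jq_j=0$. So all slopes at the vertex are nonzero.

Differentiating (2) now gives (8). Its right side is nonzero, so $D_v\ne0$. This is type (R). ∎

**Corollary 5.3.** *Every full family contains a nondegenerate ground state.*

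*Proof.* In type (C), $L=-\partial_x^2-(p-2)$ on a compact graph. A kernel cannot persist under all small dilations of $\ell$.

In the other types no edge is flat. Let $L\psi=0$. Parametrize a bounded edge $e$ by $[0,\ell_e]$ and put $w=\partial u/\partial\ell_e$. Then $Lw=0$ on each edge. Also, $w$ satisfies the vertex conditions once $(w,w')$ is replaced by $(w+u',w'+u'')$ at the endpoint $\ell_e$.

Green's formula for $w$ and $\psi$ gives $(u'\psi'-u''\psi)(\ell_e)=0$. So $\psi$ is a multiple of $u'$ on $e$. The same holds on half-lines, because $\psi$ decays.

In type (X), $u'$ takes opposite values at the two ends of a loop, so $\psi$ vanishes at the vertex. In type (R), the Kirchhoff condition at a vertex of degree at least three reads $\psi(v)g'(a_v)D_v=0$, so $\psi(v)=0$. In both cases the slopes are nonzero, so $\psi$ vanishes on the adjacent edges. At a leaf, $\psi=\psi'=0$. Hence $\psi\equiv0$. ∎

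## 6. Rigidity

Let $A_-:(0,g(1))\to(0,1)$ and $A_+:(-\infty,g(1))\to(1,\infty)$ be the two inverse branches of $g$. For $a\in(0,\infty)\setminus\{1\}$, put
$$K_a(t)=A_\pm'\big(t\,g(a)\big),$$
where $\pm$ is the sign of $a-1$. This function is analytic on a neighbourhood of $(0,1]$.

**Lemma 6.1.** *The functions $K_a$ are linearly independent on every neighbourhood of $t=1$.*

*Proof.* A finite relation $\sum c_aK_a=0$ extends to $(0,1]$ by analyticity.

Let $\alpha=(p-2)/2$. For small $X$ we have $A_-(X)=\sqrt X\,e^{\omega(X^\alpha)}$, where $\omega$ is the analytic solution near $0$ of
$$\omega(\xi)=-\tfrac12\log\big(1-\tfrac2p\,\xi\,e^{(p-2)\omega(\xi)}\big).$$
Solving recursively shows that every nonconstant Taylor coefficient of $\omega$ is positive. Hence
$$A_-'(X)=\sum_{j\ge0}b_jX^{j\alpha-1/2},\qquad b_j>0.$$
By contrast, $A_+'$ is analytic at $0$.

For each $j\ge1$, at least one of $j\alpha-\frac12$ and $2j\alpha-\frac12$ is not an integer. Expanding the relation at $t=0$ therefore gives $\sum_{a<1}c_a\,g(a)^{j\alpha-1/2}=0$ for infinitely many $j$. The numbers $g(a)$ with $a<1$ are distinct and positive, so these $c_a$ all vanish.

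Consider the remaining terms with $c_a\ne0$. They have $a>1$ and distinct values $g(a)$. The relation extends to the interval of real $t$ on which all $t\,g(a)<g(1)$. If some $g(a)\ne0$, this interval has a finite endpoint, and exactly one term blows up there. Otherwise there is at most one term, and it is a nonzero constant. So there are no such terms. ∎

**Proposition 6.2.** *If $G$ is non-exceptional, two full families over the same set with the same function $H(\ell)$ coincide on a nonempty open subset. If $G$ is exceptional, then among any three such families two coincide on a nonempty open subset.*

*Proof.* **Case 1: $n=1$, or $G$ is the figure-eight.** By (K2), $G$ has a terminal edge or a loop $e$. Let $x_0$ be its leaf or its midpoint. Then $u'(x_0)=0$ and $g(u(x_0))=-H_e$.

The value $u(x_0)$ determines $u$, by (2), Lemma 2.2(a) and Theorem C. There are at most two possible values, which settles the interval and the figure-eight.

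If $H_e\ge0$ there is only one possible value. Suppose $G$ has $\kappa\ge1$ half-lines at the vertex $v$, and $e$ has $m\in\{1,2\}$ ends there. Then (2) gives $H_e=(\kappa^2/m^2-1)X_v$ with $X_v\ge0$. So only the tadpole ($\kappa=1$, $m=2$) with $X_v>0$ remains.

In that case $u$ increases from $v$ into the loop, by Theorem C. A local minimum at $x_0$ would give three interior critical points, contrary to Lemma 2.2(b). So $u(x_0)$ is the larger of the two values.

**Case 2: all other graphs.** Type (X) does not occur. Two families $u,\tilde u$ with the same $H$ are both of type (C), and hence equal, or both of type (R).

In type (R), use $H$ as the common coordinate. Let $e\ne e'$ be bounded edges. When only $H_{e'}$ varies, $u|_e$ traces an arc of a fixed orbit. A leaf end stays fixed. An end $h$ at any other vertex $v$ moves into the arc by $da_v/q_h$. By (8),
$$\frac{\partial\ell_e}{\partial H_{e'}}=\sum_{v\in e\cap e'}\frac{c_v}{g'(a_v)},\qquad c_v:=\frac{r_{ve}\,r_{ve'}}{D_v}\ne0.\tag{10}$$

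By (8) and (2),
$$D_v\,(H\cdot\nabla_HX_v)=-\sum_h\frac{q_h^2-X_v}{q_h}=D_vX_v.$$
So under $H\mapsto tH$, with $t$ near $1$, the quantities $X_v$, $q_h$ and $c_v$ are multiplied by $t$, $t^{1/2}$ and $t^{-1/2}$. The right side of (10) at $tH$ is therefore $t^{-1/2}\sum_vc_vK_{a_v}(t)$.

The left side of (10) is the same for $u$ and $\tilde u$. Lemma 6.1 now gives an equality of signed measures, at every $H$:
$$\sum_{v\in e\cap e'}c_v\,\delta_{a_v}=\sum_{v\in e\cap e'}\tilde c_v\,\delta_{\tilde a_v}.\tag{11}$$

We need one more observation. Suppose $a_v\equiv\tilde a_w$, where either $w=v$ or all bounded edges join $v$ to $w$. By (2), the slopes of $\tilde u$ at $w$ and of $u$ at $v$ on each bounded edge agree up to sign. By (8), $\tilde r_{w\cdot}/\tilde D_w=r_{v\cdot}/D_v$. So the sign is the same number $\varepsilon=\tilde D_w/D_v\in\{\pm1\}$ on all these edges:
$$\tilde q=\varepsilon q,\qquad\tilde c_w=\varepsilon c_v.\tag{12}$$

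*Case 2a: the bounded edges do not all join the same two distinct vertices.* The union of the bounded edges is connected and $n\ge2$. So for each bounded edge $e$ there is another bounded edge $e'$ such that $e\cap e'$ is a single vertex $v$.

By (11), $a_v=\tilde a_v$ and $c_v=\tilde c_v$. By (12), $\varepsilon=1$. Thus $u$ and $\tilde u$ have the same Cauchy data on $e$. They agree on every bounded edge, and then on the half-lines by Theorem C.

*Case 2b: all bounded edges join $v$ to $w\ne v$.* Suppose first that $a_v\equiv a_w$, and apply (12) with $\tilde u=u$. If $\varepsilon=-1$, each bounded edge carries a whole number of periods, with nonzero end slopes. Then $u'$ has two interior zeros on each of $n\ge2$ edges, contrary to Lemma 2.2(b). So $c_v=c_w$.

Consequently, after shrinking, (11) determines the unordered pair $\{(a_v,c_v),(a_w,c_w)\}$, whether or not $a_v\equiv a_w$. After shrinking again, $(a_v,c_v)$ equals either $(\tilde a_v,\tilde c_v)$ or $(\tilde a_w,\tilde c_w)$ identically. By (12), on the bounded edges $\tilde u$ is either $u$ or its reflection. This settles pumpkins.

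If $G$ is not a pumpkin, exactly one vertex carries half-lines, by (K2). For both $u$ and $\tilde u$, the slopes of the bounded edges have nonzero sum at that vertex and zero sum at the other. So the reflection is impossible. ∎

## 7. Proof of Theorem A

We work over $\Theta$. For irrational $p$, we exhaust the parameter space by countably many boxes and take the union of the resulting exceptional sets. For rational $p$, we replace the exceptional set of lengths by its closure, which has the same dimension. The uniform bounds follow from definability.

### Part (a)

We first show that $\lambda_\mu:=\partial_\mu\lambda>0$ along any analytic family of ground states parametrized by the mass. The function $\psi=\partial_\mu u$ satisfies $L\psi=-\lambda_\mu u$ and $\langle\psi,u\rangle=\frac12$. So $u-2\mu\psi\perp u$, and
$$0\le Q(u-2\mu\psi)=Q(u)+2\mu^2\lambda_\mu.$$
Since $Q(u)<0$, we get $\lambda_\mu>0$.

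Let $B\subset\Theta$ be the definable set of parameters that have a degenerate ground state, or at least two ground states (three, if $G$ is exceptional). Suppose $B$ has interior. Then over some open set there is either an analytic family of degenerate ground states, or two (three) pointwise distinct analytic families.

All these families have energy $\mathcal E(\ell,\mu)$. By (3), they have the same $\lambda$ and the same $H$. Since $\lambda_\mu>0$, we may use $(\ell,\lambda)$ as parameters. Fixing $\lambda$ and rescaling gives full families, contradicting Corollary 5.3 or Proposition 6.2.

Thus $\dim B\le n$. The fibre of $B$ over $\ell$ is therefore finite for all $\ell$ outside a definable set of dimension less than $n$. Cell decomposition gives the remaining assertions of (a), after adding finitely many masses to this fibre. ∎

### Part (b): finiteness

Let $G$ be non-exceptional. The set of $\ell$ such that $Z(\ell,\mu)$ is infinite for some $(\ell,\mu)\in\Theta$ is definable. We must show that it has empty interior.

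Suppose not. On some open set $U$ there is then an analytic function $\mu(\ell)$ such that $Z_\ell:=Z(\ell,\mu(\ell))$ is infinite and $\mathcal E(\ell,\mu(\ell))$ is analytic. By (3), every analytic family $z(\ell,y)\in Z_\ell$ over an open subset of $U\times\mathbb R$ satisfies
$$H=-2\nabla_\ell\big[\mathcal E(\ell,\mu(\ell))\big]-\lambda\,\nabla\mu(\ell).\tag{13}$$

**Step 1. After shrinking $U$, the function $\lambda$ is finite-to-one on each $Z_\ell$.**

Otherwise definable choice gives an analytic family $z(\ell,y)\in Z_\ell$ in which $\lambda$ depends only on $\ell$, and $y$ is one of the coordinates $a_v,q_h$. By (13), $H$ also depends only on $\ell$.

Apply Lemma 5.1 to the curves on which $\ell$ is constant. It gives $\partial\tau=0$, so $\tau$ is constant along each chain and zero on the chains that are not closed.

Since $\dot z\ne0$, some crossing has $\dot a_v\ne0$, and after shrinking this holds throughout. Every chain through that crossing has $\tau\ne0$. So each such chain is closed, and $\dot a\ne0$ at all its vertices. By connectedness, every vertex is a crossing and every chain is closed, with $\tau\ne0$.

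Let there be $k$ vertices and $m=m_0+m_1$ chains, of which $m_0$ are circles and $m_1$ are lines. Then $|P|=n+m_1$. Consider the functions
$$\lambda,\qquad H_\Gamma\ \ (\Gamma\text{ a circle}),\qquad a_v.\tag{14}$$
They define an immersion of our $(n+1)$-dimensional family. Indeed, the slopes are nonzero, so a tangent vector that annihilates (14) annihilates all slopes and then all lengths. Hence $n\le m_0+k$, that is, $|P|\le m+k$.

Each vertex carries at least two pairs. So does each chain, by Lemma 2.2(a) and Theorem C. It follows that $|P|=2k=2m$, and that the functions (14) are local coordinates. The vertices and chains thus form a single cycle. Label them so that $v_i$ lies on $\Gamma_{i-1}$ and $\Gamma_i$, for $i\in\mathbb Z/m$.

If $m=1$, then $G$ has a loop. By Lemma 2.2(a), $u'$ takes opposite values at its two ends, and hence so does $\tau$. This contradicts the fact that $\tau$ is a nonzero constant on the chain.

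If $m\ge2$, let $\tau_i,H_i$ be the values on $\Gamma_i$, and put $X_i=X_{v_i}$. Then
$$\tau_i^2(H_i+X_i)=\dot a_{v_i}^2=\tau_{i-1}^2(H_{i-1}+X_i).$$
Multiplying over $i$ gives $\prod_i(H_i+X_i)=\prod_i(H_{i-1}+X_i)$.

At fixed $\lambda$ and $H$, the $X_i$ vary independently. So all the $H_i$ are equal. But the $H_i$ of circles are independent coordinates, and those of lines are zero. Hence every chain is a line.

Thus $u$ consists of $m$ equal solitons, and $E(u)=m\,\mathcal E_{\mathbb R}(\mu/m)>\mathcal E_{\mathbb R}(\mu)$. This contradicts (K1) and proves Step 1.

**Step 2. Parity.**

By Step 1 and Lemma 4.1, $Z_\ell$ is a compact real analytic set of dimension one. Choose $z_*$ maximizing $\lambda$ among its non-isolated points.

At each point of a real analytic curve, the number of half-branches is even [S]. So at least two half-branches leave $z_*$. Along each, $\lambda$ is nonconstant and at most $\lambda(z_*)$. Hence every value slightly below $\lambda(z_*)$ is taken at least twice on $Z_\ell$.

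This holds for every $\ell\in U$. So the definable set of $(\ell,\lambda)$ such that $Z_\ell$ has at least two points of frequency $\lambda$ has interior. Over an open subset we obtain two pointwise distinct analytic families. By (13) they have the same $H$. Fixing $\lambda$ and rescaling contradicts Proposition 6.2. ∎

### Part (b): stability

We localize the argument of [CL]. Let $u$ be one of finitely many ground states of mass $\mu$, and suppose it is unstable. Take $\varepsilon<\|u\|_{H^1}$ small, and smaller than the distance from the orbit of $u$ to the orbits of the other ground states.

Conservation of mass and energy, and continuity in time, give functions $w_j$ at distance exactly $\varepsilon$ from the orbit of $u$, with $M(w_j)\to\mu$ and $E(w_j)\to\mathcal E$. After adjusting phases and passing to a subsequence, $w_j\rightharpoonup w$ with $\|w-u\|_{H^1}\le\varepsilon$. In particular, $w\ne0$.

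If $0<M(\eta)<\mu$, then multiplying $\eta$ by $\sqrt{\mu/M(\eta)}$ shows that $E(\eta)>\mathcal E\,M(\eta)/\mu$. So if $M(w)<\mu$, the Brezis–Lieb lemma gives
$$\mathcal E=E(w)+\lim_jE(w_j-w)>\mathcal E,$$
which is absurd.

Hence $M(w)=\mu$. The convergence is then strong in $L^2$ and $L^p$, and also in $H^1$, because $E(w_j)\to\mathcal E\le E(w)$. So $w$ is a minimizer at distance $\varepsilon$ from the orbit of $u$, a contradiction. ∎

## 8. Sharpness

**Proposition 8.1.** *For each $p\in(2,6)$ there are a non-exceptional compact metric graph with finite isometry group and an interval of masses with the following property. At each of these masses the ground states form a continuum, and one of them is orbitally unstable, even modulo isometries.*

*Proof.* Divide the circle $\mathbb R/\mathbb Z$ into $k\ge3$ equal arcs and double each arc. Fix a compact interval of masses on which $(p-2)(\mu/2)^{(p-2)/2}>4\pi^2$.

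Every point of the graph lies on a cycle of length one, so $\|u\|_\infty^2\le\mu+2\sqrt\mu\,\|u'\|_2$. Together with $E(u)<0$, this bounds ground states in $L^\infty$ independently of $k$.

The difference $d$ of a ground state on two parallel edges vanishes at both ends. It solves $-d''+\lambda d=Vd$ with $V\le(p-1)\|u\|_\infty^{p-2}$. For large $k$ we have $V<\pi^2k^2$, so $d=0$.

Thus the ground states are exactly the doubled ground states of the circle with mass $\mu/2$. These are nonconstant, because for our masses the constant is not a local minimizer. All their translates are ground states.

For small $c\ne0$, minimize $E(w)-\frac c2\operatorname{Im}\int\bar ww'$ on the circle at mass $\mu/2$. Along a sequence $c\to0$, the minimizers $w_c$ converge in $H^1$, up to phase, to a ground state $u$.

The functions $e^{i\lambda_ct}w_c(x-ct)$ solve the NLS equation on the circle, and hence, after doubling, on the graph. Up to phase they pass through every translate of $w_c$. So $u$ is unstable, even modulo a finite group. ∎

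This drift is similar to the one found on balanced star graphs in [KPG].

**The figure-eight is a true exception.** Its space $H^1$ is a subspace of that of the circle of length $\ell_1+\ell_2$. For large mass, a ground state of the circle has one maximum and one antipodal minimum, and is symmetric about them. Placing the maximum at the midpoint of either loop gives a ground state of the figure-eight. So there are two ground states for all lengths and all large masses. They are not related by an isometry when $\ell_1\ne\ell_2$. On the interval, the two are reflections of each other.

**Exceptional masses occur.** Let $G$ be compact, and let $p_j\uparrow6$. By [D], for every $\ell$ there is a $j$ for which uniqueness fails at some mass. For some $j$, the set of such $\ell$ is therefore not null. Hence $F_\ell$ cannot be omitted from Theorem A.
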